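# Exact minimax risk for estimating the invariant measure of a diffusion on an unknown manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion on a compact $d$-dimensional manifold is observed on $[0,T]$, and its invariant density lies in a Sobolev ball of order $\ell>0$. We determine the minimax risk for estimating the invariant measure in the Wasserstein distance $W_2$, with its exact leading constant, in every dimension. One estimator attains this constant without knowing the manifold, its dimension, the smoothness, or any other parameter. Reversibility is not assumed. In dimension four, where the rate was open, the squared risk is asymptotic to $\frac{\operatorname{vol}(M)}{8\pi^2\kappa(\ell+1)}\frac{\log T}{T}$, where $\kappa$ is the ellipticity constant.

## 1. Introduction

### 1.1 Previous results

Let $\mu_T=T^{-1}\int_0^T\delta_{X_t}dt$ be the occupation measure of the Langevin diffusion with generator $\Delta+\nabla\log p\cdot\nabla$, and let $\mu=p\,dx$.

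- For $d\le3$, Wang and Zhu [WZ] proved $T\,\mathbb EW_2^2(\mu_T,\mu)\to2\sum_j\lambda_j^{-2}$, where the $-\lambda_j$ are the nonzero eigenvalues of the generator.
- For $d=4$, Trevisan, Wang and Zhu [TWZ] proved $\mathbb EW_2^2(\mu_T,\mu)\sim\frac{\operatorname{vol}(M)}{8\pi^2}\frac{\log T}T$.
- For $d\ge5$ the order is $T^{-2/(d-2)}$ [WZ]. See [WWZ] for non-reversible processes.

These results concern one particular estimator. The best minimax result I know is due to Divol, Guérin, Nguyen and Tran [DGNT]. For reversible diffusions, $d\ge5$, and Sobolev regularity $\ell\ge2$, they prove that the minimax value of $\mathbb EW_2$ has order $T^{-(\ell+1)/(2\ell+d-2)}$. Their upper and lower constants do not match. For $d=4$ their bounds are $T^{-1/2}$ and $(\log T/T)^{1/2}$. Their estimator uses $\ell$ and the manifold, and they leave the unknown-manifold case open.

For independent samples, minimax Wasserstein rates are studied in [NB, Di]. Recently, [PMK] obtained the critical logarithmic lower bound for $W_1$ in dimension two. Exact minimax constants are classical for $L^2$-type losses: see Pinsker [Pi], and Dalalyan [Da] for diffusions. I know of no earlier Pinsker-type theorem for a Wasserstein loss.

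### 1.2 The model

Let $M\subset\mathbb R^m$ be a smooth compact connected submanifold without boundary, of dimension $d\ge1$. Write $g_M$ for its metric, $dx$ for its volume measure, and $V$ for its volume. Put $|u|_\ell=\|(-\Delta)^{\ell/2}u\|_2$, and let $[u]_\alpha$ be the $\alpha$-Hölder seminorm for the geodesic distance.

Fix $\ell,L,L_0,\kappa>0$, $\ 0<a<1/V<b$, and $\alpha\in(0,1]$ with $\alpha<\ell$. Set
$$\mathcal F=\Big\{p:\ \int p\,dx=1,\quad a\le p\le b,\quad [p]_\alpha\le L_0,\quad |p|_\ell\le L\Big\}.$$

Let $\mathcal P=\mathcal P(M)$ be the class of time-homogeneous Markov processes on $M$, with continuous paths and arbitrary initial law, such that:

- the transition kernels $P_t(x,\cdot)$, $t>0$, are absolutely continuous;
- there is an invariant measure $\mu=p\,dx$ with $p\in\mathcal F$;
- the generator $\mathcal A$ on $L^2(\mu)$ has domain contained in $H^1$, and on this domain
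$$-\int f\mathcal Af\,d\mu\ge\kappa\int|\nabla f|^2d\mu. \tag{1}$$

This includes the diffusions of [DGNT]. It also allows non-reversible drifts preserving $\mu$, of arbitrary size.

We use $W_2$ with the Euclidean cost, so estimators may be arbitrary probability measures on $\mathbb R^m$. Define
$$\mathcal R_T=\inf_{\hat\mu}\sup_{\mathcal P}\mathbb EW_2^2(\hat\mu,\mu),\qquad \mathcal R'_T=\inf_{\hat\mu}\sup_{\mathcal P}\mathbb EW_2(\hat\mu,\mu).$$
In these infima, $\hat\mu$ may use $(X_t)_{t\le T}$, the manifold $M$, and all the parameters.

### 1.3 The new result

Put $s=\ell+1$ and $r=d-4$. Let $\lambda_j(p)$, $j\ge1$, be the positive eigenvalues of the form $\int|\nabla f|^2p\,dx$ on $L^2(p\,dx)$. Define
$$\begin{aligned}
d\le3:&\quad \rho_T=\frac1T, &&\mathcal C(p)=\frac2\kappa\sum_{j\ge1}\lambda_j(p)^{-2};\\
d=4:&\quad \rho_T=\frac{\log T}T, &&\mathcal C(p)=\frac{V}{8\pi^2\kappa(\ell+1)};\\
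d\ge5:&\quad \rho_T=T^{-\frac{2\ell+2}{2\ell+d-2}}, &&\mathcal C(p)=\frac{2s+r}{r}\big(L^2-|p|_\ell^2\big)^{\frac r{2s+r}}\Big(\frac{s\,I(p)}{(s+r)(2s+r)}\Big)^{\frac{2s}{2s+r}},
\end{aligned}$$
where
$$I(p)=\frac{2|\mathbb S^{d-1}|}{\kappa(2\pi)^d}\int_Mp^{-r/(2s)}dx .$$
Let $\mathcal C^*=\mathcal C^*(M)=\sup_{p\in\mathcal F}\mathcal C(p)\in(0,\infty)$.

**Theorem 1.** As $T\to\infty$, the following hold.

**(a) Exact risk.** $\mathcal R_T\sim\mathcal C^*\rho_T$. If $d\ge4$, also $\mathcal R'_T\sim(\mathcal C^*\rho_T)^{1/2}$. The lower bounds already hold for the stationary diffusions with generators $\kappa(\Delta+\nabla\log p\cdot\nabla)$, $p\in\mathcal F\cap C^\infty$. The same statements hold for the geodesic cost and estimators supported on $M$.

**(b) Adaptation.** There is an estimator $\hat\mu_T$, depending only on the observed path in $\mathbb R^m$, such that for every $M$ and every choice of the parameters,
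$$\sup_{\mathcal P(M)}\mathbb EW_2^2(\hat\mu_T,\mu)\le(\mathcal C^*(M)+o(1))\rho_T .$$

**(c) Uniformity in the manifold.** The bound in (b), with the same right side, holds over $\mathcal P(M_T)$ whenever $M_T=\iota_T(M)$ and the embeddings $\iota_T$ converge in $C^\infty$ to the inclusion of $M$.

**Consequences.**

1. Let $\mathfrak M$ be a family of $d$-dimensional manifolds with $a<1/V<b$, sequentially compact for the convergence in (c). By (a) and (c), the minimax squared risk over $\bigcup_{M\in\mathfrak M}\mathcal P(M)$ is asymptotic to $\sup_{\mathfrak M}\mathcal C^*(M)\,\rho_T$. So not knowing the manifold costs nothing, even in the constant.

2. The model of [DGNT] is contained in one of our classes. Under the conditions of their lower bound, it contains the smooth Langevin submodel of another; Lemma 2(i) below bounds their ultracontractivity constant. Hence their minimax rate for $d=4$ is $\sqrt{\log T/T}$. By [TWZ], the squared risk of the occupation measure of a Langevin diffusion exceeds the minimax risk by exactly the factor $\ell+1$.

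3. For $d\ge5$ and small $L$, the supremum defining $\mathcal C^*$ is attained at $p=1/V$. Indeed, put $\vartheta=r/(2s)$. Taylor's formula and the spectral gap give $\int p^{-\vartheta}\le V^{1+\vartheta}(1+c|p|_\ell^2)$ with $c$ independent of $L$. Also $(1-x/L^2)^\vartheta(1+cx)\le1$ on $[0,L^2]$ when $L^2\le\vartheta/c$.

The theorem is asymptotic, and no computational efficiency is claimed for the estimator.

The proof uses the linearisation of $W_2$ by an $H^{-1}$ norm, as in [Pe, AST], together with Pinsker's filter and the van Trees method [GL]. Two further points give the exact constants. First, the optimal bandwidth varies in space, proportionally to $p^{1/(2\ell+2)}$. Second, a dual potential with posterior mean zero linearises $W_2$ from below for *arbitrary* estimators, including singular ones.

## 2. Tools

Constants $c,C$ are independent of $T$ and of the process. We identify absolutely continuous measures with their densities. Operator and Hilbert–Schmidt norms refer to $L^2(dx)$ unless stated otherwise.

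### 2.1 Negative Sobolev norms

For a continuous positive density $p$, let $D_p=-\operatorname{div}(p\nabla)$, defined on $L^2(dx)$ by its quadratic form. Negative powers of $D_p$ and $-\Delta$ are set to zero on constants. Put
$$\|u\|_{-1,p}=\|D_p^{-1/2}u\|_2,\qquad Q_pf=p\Big(f-\int fp\Big).$$
Then $\|u\|_{-1,p}^2\le\sup(q/p)\|u\|_{-1,q}^2$. For uniformly bounded densities, $\|Q_p-Q_q\|_{\rm op}\le C\|p-q\|_\infty$.

The Benamou–Brenier formula along the linear interpolation (see [Pe] or [DGNT, Appendix A]) gives, for either cost,
$$W_2^2(p_1,p_2)\le c^{-1}\|p_1-p_2\|_{-1,p}^2\qquad\text{if }p_1,p_2\ge cp. \tag{2}$$

Let $q\ge a$ be a smooth density, and put $G_q=D_q^{-1/2}Q_qD_q^{-1/2}$. Choose $\psi_j$ orthonormal in $L^2(q\,dx)$ with $D_q\psi_j=\lambda_jq\psi_j$, where $\lambda_j=\lambda_j(q)$. The functions
$$e_j^q=\lambda_j^{-1/2}D_q^{1/2}\psi_j$$
form an orthonormal basis of the mean-zero functions in $L^2(dx)$, and $G_qe_j^q=\lambda_j^{-1}e_j^q$.

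Weyl's law gives $\lambda_j\asymp j^{2/d}$. For $d=4$ it gives $\lambda_j^{-2}\sim V/(32\pi^2j)$, hence
$$\sum_{\lambda_j\le h^{-2}}\lambda_j^{-2}\sim\frac V{8\pi^2}\log\frac1h\qquad(h\to0). \tag{3}$$
For $d\le3$, the min–max principle shows that $\sum_j\lambda_j(p)^{-2}$ is continuous under uniform convergence of positive densities.

The singular values of $D_q^{-1/2}$ are at most $Cj^{-1/d}$. By Ky Fan's inequality $s_{2j-1}(AB)\le s_j(A)s_j(B)$, those of $D_q^{-1/2}BD_q^{-1/2}$ are at most $C\|B\|_{\rm op}\,j^{-2/d}$. Put $v(n)=\sum_{j\le n}j^{-4/d}$. For any orthonormal family $(e_j)$ we obtain
$$\sum_j\|D_q^{-1/2}BD_q^{-1/2}e_j\|_2^2\le C\|B\|_{\rm op}^2\,v(n), \tag{4}$$
provided that $\operatorname{rank}B\le n$ or that the family has at most $n$ elements. Here $C$ depends only on $M$ and $a$.

### 2.2 Mixing and variance

The next lemma combines Nash's argument with the standard martingale variance bound (see [KLO]).

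**Lemma 2.** Uniformly over $\mathcal P$:

(i) $\|P_t-\mu\|_{L^1(\mu)\to L^\infty(\mu)}\le Ce^{-ct}$ for $t\ge1$. For every $x$ and $t\ge2$, $P_t(x,\cdot)\le(1+Ce^{-ct})\mu$.

(ii) For the stationary process, as $\tau\to\infty$, uniformly in $f\in L^2$,
$$\operatorname{Var}\Big(\frac1\tau\int_0^\tau f(X_t)dt\Big)\le\frac{2+o(1)}{\kappa\tau}\|Q_pf\|_{-1,p}^2 .$$

*Proof.* (i) We first check that $\mathcal A^*$ also satisfies (1). Let $B$ be the self-adjoint operator on $L^2(\mu)$ associated with the right side of (1), and let $B_k=\min(B,k)$. The bounded perturbation $\mathcal A+B_k$ is a dissipative generator, so it generates a contraction semigroup. Its adjoint $\mathcal A^*+B_k$ is therefore dissipative. Let $k\to\infty$.

Since $a\le p\le b$, the Poincaré inequality and the Nash inequality
$$\|f\|_{L^2(\mu)}^{2+4/d}\le C\,\mu(|\nabla f|^2)\,\|f\|_{L^1(\mu)}^{4/d}\qquad(\mu(f)=0)$$
hold with uniform constants. Differentiating $\|P_tf\|_{L^2(\mu)}^2$ gives $\|P_t-\mu\|_{2\to2}\le e^{-ct}$ and $\|P_t-\mu\|_{1\to2}\le Ct^{-d/4}$. The same bounds hold for $P_t^*$. Duality and the semigroup property give the first claim. The second follows because $P_1(x,\cdot)\ll\mu$.

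(ii) Assume $\mu(f)=0$, and let $u=\int_0^\infty P_tf\,dt$, so that $-\mathcal Au=f$. Put $\beta=\|pf\|_{-1,p}$. Then
$$\kappa\,\mu(|\nabla u|^2)\le\mu(fu)\le\beta\,\mu(|\nabla u|^2)^{1/2}.$$
Hence $\mu(fu)\le\beta^2/\kappa$ and $\|u\|_{L^2(\mu)}\le C\beta$.

The martingale $u(X_t)-u(X_0)+\int_0^tf(X_{t'})dt'$ has stationary orthogonal increments, so its variance is linear in $t$. Letting $t\to0$ identifies the slope as $2\mu(fu)$. Thus $\int_0^\tau f(X_t)dt$ has $L^2$ norm at most $(\sqrt{2\tau/\kappa}+C)\beta$. ∎

### 2.3 Spectral multipliers

For a smooth metric $g$, put $\Lambda_g=\sqrt{-\Delta_g}$. For a function $f$ on $[0,\infty)$, write $f_g(x,\xi)=f(|\xi|_g)$. The norm $|\xi|$ without subscript refers to $g_M$. We abbreviate
$$\int_*F=(2\pi)^{-d}\int_{T^*M}F\,dx\,d\xi.$$
A *filter* is a smooth function $w:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[2,\infty)$.

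For smooth positive $q$, the operators $D_q^t$ and $(-\Delta)^t$ are classical pseudodifferential operators with principal symbols $(q|\xi|^2)^t$ and $|\xi|^{2t}$ [Se]. So is $Q_q$, with symbol $q$.

**Lemma 3.** Let $A_1,A_2$ be classical pseudodifferential operators. Let $k$ be the sum of their orders, and $\sigma$ the product of their principal symbols. For $f\in C_c^\infty(0,\infty)$,
$$\limsup_{h\to0}h^k\|A_1f(h\Lambda_g)A_2\|_{\rm op}\le\sup|\sigma f_g|, \tag{5}$$
$$\lim_{h\to0}h^{2k+d}\|A_1f(h\Lambda_g)A_2\|_{\rm HS}^2=\int_*|\sigma f_g|^2. \tag{6}$$
If $w$ is a filter, then (5) also holds for $f=1-w$ when $k<0$, and (6) also holds for $f=w$ when $2k+d>0$.

*Proof.* For $f\in C_c^\infty(0,\infty)$ this is standard semiclassical calculus [Zw, Chapters 4 and 14]. The operator $f(h\Lambda_g)$ is a semiclassical pseudodifferential operator with principal symbol $f_g$, microlocalised in a compact set away from $\xi=0$. Hence so is $h^kA_1f(h\Lambda_g)A_2$, with principal symbol $\sigma f_g$. Statements (5) and (6) are the norm bound and the trace formula for such operators.

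For the extensions, put $\phi(t)=w(t)-w(2t)\in C_c^\infty(0,\infty)$.

We have $1-w(t)=\sum_{i\ge1}\phi(2^{-i}t)$. Apply (5) to the sum of the first $j$ terms. By (5) for $\phi$, the remaining terms contribute at most $C2^{jk}h^{-k}$ to the norm. Let $j\to\infty$.

Next, write $w(h\Lambda_g)=w(2^jh\Lambda_g)+\sum_{0\le i<j}\phi(2^ih\Lambda_g)$ with $1/2<2^jh\le1$. The first term involves only a fixed finite set of eigenfunctions. Summing (6) for $\phi$ geometrically gives
$$\|A_1w(h\Lambda_g)A_2\|_{\rm HS}\le Ch^{-k-d/2}.$$
Now fix $j$, apply (6) to $w(t)-w(2^jt)$, and bound the remainder by $C(2^jh)^{-k-d/2}$. Let $j\to\infty$. ∎

For $d\ge5$, polar coordinates give
$$\frac2\kappa\int_*F\big(p^{1/(2s)}|\xi|\big)\,|\xi|^{-4}=I(p)\int_0^\infty F(t)\,t^{r-1}dt. \tag{7}$$

## 3. The estimator

Let $T$ be large. Put $n=\lfloor T^{1/4}\rfloor$, $\tau'=T/\log\log T$ and $\delta=1/\log T$. We use three parts of the path:

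- the *pilot points* $x_i=X_{i\sqrt T}$, $1\le i\le n$;
- the *training block* $[(n+1)\sqrt T,\ T-\tau'-\sqrt T]$, whose length is asymptotic to $T$;
- the *validation block* $[T-\tau',T]$.

**Step 1: a reference manifold.** There are countably many diffeomorphism types of closed connected manifolds of positive dimension. For each, fix a countable $C^\infty$-dense set of its embeddings in $\mathbb R^m$. Enumerate all pairs $(N,B)$, where $N$ is the image of one of these embeddings and $B$ is a positive integer.

The nearest-point projection $\mathrm{pr}$ onto $N$ is smooth on the open tube whose radius is the reach of $N$. Let $U_N$ be the closed tube of half that radius. Among the first $n$ pairs, select the first such that:

- all $x_i$ lie in $U_N$;
- the points $y_i=\mathrm{pr}(x_i)$ satisfy $|x_i-x_j|\le B|y_i-y_j|$ for all $i,j$;
- the $y_i$ are $n^{-1/(3m)}$-dense in $N$.

**Step 2: embedding and pilot measure.** Let $E_n$ be the span of the eigenfunctions of $\sqrt{-\Delta_N}$ with eigenvalue at most $n^{1/(8m^2)}$. Let $\hat\Phi\in E_n^m$ be the minimum-norm minimiser of $\sum_i|\hat\Phi(y_i)-x_i|^2$. Let $\hat g$ be the pull-back of the Euclidean metric by $\hat\Phi$.

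Let $\tilde\nu$ be the measure obtained by running the heat flow of $N$ from $n^{-1}\sum_i\delta_{y_i}$ for time $n^{-1/(4m)}$. For signed measures $u$ of mass zero on $N$, define the Hilbert norm
$$\|u\|_*^2=\sup_\phi\Big\{2u(\phi)-\int|d\phi|_{\hat g}^2\,d\tilde\nu\Big\}.$$
We call the maximiser $\phi$ the potential of $u$. It is unique up to constants, and smooth when $u$ has a smooth density.

**Step 3: candidates.** Let $\nu$ and $\nu'$ be the normalised occupation measures of $\mathrm{pr}(X_t)$ over the training and validation blocks. For a smooth metric $g$ on $N$, a filter $w$ and $h>0$, define
$$\nu_{g,w,h}(f)=\nu\big(w(h\Lambda_g)f\big).$$
This signed measure has mass one and a smooth density.

For each $N$, fix in advance a countable set of smooth metrics that is uniformly dense among continuous metrics. Fix also a countable set of filters which, for each $j$, contains a uniformly dense subset of the filters equal to $1$ on $[0,1/j]$. Enumerate all resulting pairs as $(g_i,w_i)$. The candidates $\nu_1,\dots,\nu_J$ are the measures $\nu_{g_i,w_i,h}$ with:

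- if $\dim N\le3$: $i=1$ and $h=1/T$;
- if $\dim N=4$: $i=1$ and $h=T^{-j/J}$, for $1\le j\le J=\lceil\log\log T\rceil$;
- if $\dim N\ge5$: $i\le\log T$ and $h=e^{-j/\log T}$, for $0\le j\le\log^2T$.

**Step 4: selection.** Let $\phi_j$ be the potential of $\nu_j-\tilde\nu$. Let $\hat\jmath$ be the first minimiser of
$$\|\nu_j-\tilde\nu\|_*^2-2(\nu'-\tilde\nu)(\phi_j). \tag{8}$$

**Step 5: projection.** Let $\hat\nu$ be the $\|\cdot\|_*$-projection of $\nu_{\hat\jmath}$ onto the closed convex set
$$\mathcal K=\{\text{probability measures }\zeta:\ (1-\delta)\tilde\nu\le\zeta\le(1+\delta)\tilde\nu\}.$$
The estimator is $\hat\mu_T=\hat\Phi_\#\hat\nu$. If a step is undefined, if $\hat\Phi$ is not an immersion, or if $\|\hat\Phi\|_\infty>T$, output the Dirac mass at $x_1$ instead.

## 4. Proof of the upper bounds

By Lemma 2(i) and the Markov property, the joint law of the pilot points and the two blocks is at most $(1+Ce^{-c\sqrt T})^{n+2}=1+o(1)$ times the product of their stationary laws. We may therefore assume that they are independent and stationary.

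### 4.1 The pilot step

Call a pair $(N,B)$ *valid* for $M$ if $M\subset U_N$, $\mathrm{pr}(M)=N$, and $|x-x'|\le B|\mathrm{pr}(x)-\mathrm{pr}(x')|$ on $M$. Then $\mathrm{pr}|_M$ is a bijective immersion, hence a diffeomorphism. Denote its inverse by $\Phi$. Valid pairs exist: take $N$ close to $M$ in $C^\infty$, and $B$ large.

**Lemma 4.** With probability at least $1-Ce^{-cn^{1/4}}$, Step 1 selects the first valid pair, $\|\hat\Phi-\Phi\|_{C^1}\le1/T$, and $\mathrm{pr}_\#\mu\in\mathcal K$.

*Proof.* Since $p\ge a$, a covering argument shows that the $x_i$ are $n^{-1/(2m)}$-dense in $M$, except with probability $Ce^{-c\sqrt n}$. Work on this event.

The first valid pair passes the test for large $n$. Conversely, a pair that passes the test for such samples with arbitrarily large $n$ is valid, by passing to the limit in the three conditions. So the finitely many earlier pairs all fail once $n$ exceeds a threshold depending only on $M$.

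For $f\in E_n$, Sobolev embedding gives
$$\|f\|_{C^1}\le C\|f\|_{H^{m+1}}\le Cn^{1/(4m)}\|f\|_\infty.$$
The $y_i$ are $Cn^{-1/(2m)}$-dense, so $\|f\|_\infty\le2\max_i|f(y_i)|$ for large $n$.

Let $\Phi_n$ be the $L^2$ projection of $\Phi$ onto $E_n^m$. As $\Phi$ is smooth, $\|\Phi-\Phi_n\|_{C^1}$ decays faster than every power of $n$. Since $x_i=\Phi(y_i)$, the least-squares property gives
$$\max_i|(\hat\Phi-\Phi_n)(y_i)|\le2\sqrt n\,\|\Phi-\Phi_n\|_\infty.$$
Hence $\|\hat\Phi-\Phi\|_{C^1}$ also decays faster than every power of $n$.

Finally, the density of $\mathrm{pr}_\#\mu$ is uniformly Hölder and bounded below. With $t=n^{-1/(4m)}$, the density of $\tilde\nu$ has bias $O(t^{\alpha/2})$, uniformly on $N$. The heat kernel at time $t$ is at most $Cn^{1/8}$, and its gradient is polynomially bounded in $n$. Hoeffding's inequality on a net of polynomial size bounds the uniform stochastic error by $n^{-1/4}$, except with probability $Ce^{-cn^{1/4}}$. Both errors are $o(\delta)$. ∎

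The squared loss is always $O(T^2)$, so the exceptional event contributes $o(\rho_T)$. From now on, condition on pilot points for which Lemma 4 holds, and identify $N$ with $M$ through $\Phi$. Then $\|\cdot\|_*=(1+o(1))\|\cdot\|_{-1,p}$ uniformly.

Since $\mu\in\mathcal K$, the projection in Step 5 does not increase the distance to $\mu$. Also $\hat\nu\ge\frac{1-\delta}{1+\delta}\mu$. By (2),
$$W_2(\hat\mu_T,\mu)\le T^{-1}+(1+o(1))\|\nu_{\hat\jmath}-\mu\|_*. \tag{9}$$

### 4.2 The selection step

Up to a term independent of $j$, the criterion (8) equals $\|\nu_j-\mu\|_*^2-2(\nu'-\mu)(\phi_j)$. Fix a candidate index $k$ and put
$$\Xi=\max_j\frac{|(\nu'-\mu)(\phi_j-\phi_k)|}{\|\nu_j-\nu_k\|_*},\qquad 0/0=0.$$
Minimality and the triangle inequality give
$$\|\nu_{\hat\jmath}-\mu\|_*^2-\|\nu_k-\mu\|_*^2\le2\Xi\,\big(\|\nu_{\hat\jmath}-\mu\|_*+\|\nu_k-\mu\|_*\big).$$
Therefore $\|\nu_{\hat\jmath}-\mu\|_*\le\|\nu_k-\mu\|_*+2\Xi$.

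We have $\|\nu_j-\nu_k\|_*^2=\int|d(\phi_j-\phi_k)|_{\hat g}^2d\tilde\nu$. Conditionally on the training block, Lemma 2(ii) and the Poincaré inequality give $\mathbb E\Xi^2\le C(J-1)/\tau'$. This is $o(\rho_T)$ in each of the three cases of Step 3. With (9),
$$\big(\mathbb EW_2^2(\hat\mu_T,\mu)\big)^{1/2}\le(1+o(1))\min_k\big(\mathbb E\|\nu_k-\mu\|_{-1,p}^2\big)^{1/2}+o(\rho_T^{1/2}). \tag{10}$$

### 4.3 Bias and variance

It suffices to bound the risk along an arbitrary sequence of times $T\to\infty$ and processes in $\mathcal P$. By Arzelà–Ascoli, we may assume that their densities $p=p_T$ converge uniformly, and weakly in $H^\ell$, to some $p_0\in\mathcal F$. Put $R^2=L^2-|p_0|_\ell^2$. Weak convergence gives
$$|p-p_0|_\ell^2=|p|_\ell^2-|p_0|_\ell^2+o(1)\le R^2+o(1).$$

**Lemma 5.** Fix $g$ and $w$, and let $h=h_T\to0$. Then
$$\mathbb E\|\nu_{g,w,h}-\mu\|_{-1,p}^2\le\Big(R^2\sup\frac{(1-w_g)^2}{p_0|\xi|^{2s}}+o(1)\Big)h^{2s}+\frac{2+o(1)}{\kappa T}\,\mathcal V(h),$$
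where
$$\mathcal V(h)=\begin{cases}\sum_j\lambda_j(p_0)^{-2},&d\le3,\\[2pt] \frac V{8\pi^2}\log\frac1h,&d=4,\\[2pt] h^{-r}\int_*w_g^2\,|\xi|^{-4},&d\ge5.\end{cases}$$

*Proof.* Fix $\varepsilon>0$. Choose $q=e^{t\Delta}p_0$ with $\|q-p_0\|_\infty+|q-p_0|_\ell\le\varepsilon$. For large $T$, replacing $\|\cdot\|_{-1,p}$ by $\|\cdot\|_{-1,q}$ costs a factor $1+O(\varepsilon)$. We will let $T\to\infty$ first, and then $\varepsilon\to0$.

Write $\mathrm{vol}_g=\omega\,dx$ and $K_h=\omega\,w(h\Lambda_g)\,\omega^{-1}$. Then $K_h^*=w(h\Lambda_g)$, and the mean of $\nu_{g,w,h}$ has density $K_hp$.

*Bias.* Since $q$ is smooth and $w=1$ near zero, $\|(1-K_h)q\|_2$ decays faster than every power of $h$. Since $p-q$ has mean zero,
$$\|(1-K_h)(p-q)\|_{-1,q}\le\big\|D_q^{-1/2}(1-K_h)(-\Delta)^{-\ell/2}\big\|_{\rm op}\,|p-q|_\ell .$$
By (5) with $k=-s$, this is at most
$$h^s\Big(\sup\frac{1-w_g}{\sqrt q\,|\xi|^s}+o(1)\Big)(R+\varepsilon+o(1)).$$
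This gives the first term.

*Variance.* Apply Lemma 2(ii) to $K_h^*D_q^{-1/2}e$, and sum over $e$ in an orthonormal basis. The variance in $\|\cdot\|_{-1,q}$ is at most
$$\frac{2+o(1)}{\kappa T}\|D_p^{-1/2}Q_pK_h^*D_q^{-1/2}\|_{\rm HS}^2\le\frac{2+O(\varepsilon)}{\kappa T}\|D_q^{-1/2}K_hQ_pD_q^{-1/2}\|_{\rm HS}^2 .$$
The operator $K_h$ has bounded norm and rank $O(h^{-d})$, and $v(Ch^{-d})=O(\mathcal V(h))$. By (4), replacing $Q_p$ by $Q_q$ changes the last norm by at most $C\varepsilon\,\mathcal V(h)^{1/2}$, with $C$ independent of $\varepsilon$. It remains to estimate
$$\mathcal V_q=\|D_q^{-1/2}K_hQ_qD_q^{-1/2}\|_{\rm HS}^2.$$

For $d\ge5$, (6) with $k=-2$ and $\sigma=|\xi|^{-2}$ gives $\mathcal V_q\sim\mathcal V(h)$.

For $d\le4$, the basis $e_j^q$ gives $\mathcal V_q=\sum_j\lambda_j^{-1}\|K_h(q\psi_j)\|_{-1,q}^2$. We have
$$\|q\psi_j\|_{-1,q}=\lambda_j^{-1/2},\qquad \|q\psi_j\|_2\le C,\qquad \|q\psi_j\|_{H^{-2}}\le C/\lambda_j,$$
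with constants now allowed to depend on $q$. The spectral theorem gives $\|1-K_h\|_{L^2\to H^{-1}}\le Ch$ and $\|K_h\|_{H^{-2}\to H^{-1}}\le C/h$. Hence
$$\mathcal V_q\le\sum_{\lambda_j\le h^{-2}}\lambda_j^{-1}(\lambda_j^{-1/2}+Ch)^2+Ch^{-2}\sum_{\lambda_j>h^{-2}}\lambda_j^{-3}.$$
Since $\lambda_j\asymp j^{2/d}$, the right side is $\sum_{\lambda_j\le h^{-2}}\lambda_j^{-2}$ plus an error that is $o(1)$ for $d\le3$ and $O(1)$ for $d=4$. Conclude by (3), or by continuity of $\sum_j\lambda_j(\cdot)^{-2}$. ∎

### 4.4 Proof of (b)

Combine (10) with Lemma 5.

For $d\le3$, the squared bias is $O(T^{-2s})=o(1/T)$, and the variance term is $(\mathcal C(p_0)+o(1))/T$.

For $d=4$, take the candidate with $j=\lceil J/(2s)\rceil$. Its squared bias is $O(1/T)$, and $\log(1/h)\sim(\log T)/(2s)$. This gives the constant $V/(8\pi^2\kappa s)$.

Let $d\ge5$. For any fixed $(g,w)$ in the list and any $c>0$, the candidates eventually include this pair with some $h\sim cT^{-1/(2s+r)}$. Apply Lemma 5 to this candidate. Then, within the list, let $g\to p_0^{-1/s}g_M$ and $w(t)\to(1-t^s)_+$ uniformly, in such a way that
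$$\limsup\ \sup_{t>0}\frac{1-w(t)}{t^s}\le1.$$
This is possible: cut off $\min(t^s,1)$ so that it vanishes on $[0,1/j]$, and approximate the result within $o(j^{-s})$ by functions $1-w$ that also vanish there.

By (7) and the identity $\int_0^1(1-t^s)^2t^{r-1}dt=\frac{2s^2}{r(s+r)(2s+r)}$, we obtain
$$\limsup\rho_T^{-1}\mathbb EW_2^2(\hat\mu_T,\mu)\le\inf_{c>0}\Big\{R^2c^{2s}+\frac{2s^2I(p_0)}{r(s+r)(2s+r)}c^{-r}\Big\}=\mathcal C(p_0).$$
When $R>0$, the minimiser satisfies $c^{2s+r}=\frac{sI(p_0)}{R^2(s+r)(2s+r)}$. When $R=0$, the infimum and $\mathcal C(p_0)$ are both zero.

In all cases $\mathcal C(p_0)\le\mathcal C^*$, which proves (b).

If $M$ is known, take $N=M$ and $\hat\Phi=\mathrm{id}$. By (2), the same proof then applies to the geodesic cost. Jensen's inequality gives the upper bound on $\mathcal R'_T$.

### 4.5 Proof of (c)

The constants in Lemma 2 are uniform over $M_T$ for large $T$. Some pair $(N,B)$ is valid for $M$ and for all $M_T$ with $T$ large. The limiting argument in Lemma 4 shows that the selected pair is no later than this one and is valid for $M$. There are finitely many such pairs, so we may treat each separately.

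For such a pair and large $T$, the map $\mathrm{pr}:M_T\to N$ is a diffeomorphism, and its inverse $\Phi_T$ converges to $\Phi$ in $C^\infty$. The remaining assertions of Lemma 4 hold with $\Phi_T$ in place of $\Phi$.

Transport the process to $M$ by $\Phi\circ\mathrm{pr}$. This does not change its projection on $N$. Since the transported metrics converge smoothly to $g_M$, the parameters $a,b,L_0,\kappa$ change by $o(1)$.

The same holds for $L$. Indeed, for fixed $\varepsilon>0$, the transport of densities has norm $1+o(1)$ for the norms $\|(\varepsilon-\Delta)^{t/2}\cdot\|_2$ when $t$ is a nonnegative even integer. By interpolation this also holds for $t=\ell$. Now let $\varepsilon\to0$, using
$$(\varepsilon+\lambda)^\ell\le(1+\sqrt\varepsilon)^\ell\lambda^\ell+(\varepsilon+\sqrt\varepsilon)^\ell\qquad(\lambda\ge0).$$

Every limit density $p_0$ thus lies in $\mathcal F$, and Sections 4.2–4.4 apply unchanged. Finally, (9) still holds because $\Phi_T\circ\mathrm{pr}:M\to M_T$ is $(1+o(1))$-Lipschitz. ∎

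## 5. Proof of the lower bounds

The geodesic cost dominates the Euclidean cost, so it suffices to treat the latter.

Call $q\in\mathcal F$ *interior* if it is smooth and $a<q<b$, $[q]_\alpha<L_0$, $|q|_\ell<L$. The supremum of $\mathcal C(q)$ over interior densities is $\mathcal C^*$. To see this, let $p\in\mathcal F$ and take
$$q=(1-\varepsilon)e^{t\Delta}p+\varepsilon/V,\qquad t=\varepsilon^2\to0.$$
Heat kernels started from $x$ and $y$ are within $W_1$-distance $e^{Ct}\operatorname{dist}(x,y)$ [vRS]. Hence $[e^{t\Delta}p]_\alpha\le e^{Ct}[p]_\alpha$, and $q$ is interior for small $\varepsilon$. Moreover $q\to p$ uniformly and $|q|_\ell\le|p|_\ell$, so $\liminf\mathcal C(q)\ge\mathcal C(p)$.

### 5.1 A family of perturbations

In this section $n$ denotes the dimension of a parameter $\theta$, and $\gamma$ is the standard Gaussian measure on $\mathbb R^n$. Put $\eta=(2/(\kappa T))^{1/2}$. Given an interior $q$, smooth orthonormal functions $e_1,\dots,e_n\in L^2(dx)$ and numbers $f_j\ge0$, define
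$$\varphi_\theta=\eta\,D_q^{-1/2}\sum_jf_j\theta_je_j,\qquad \Sigma=\eta^2\sum_j\frac{f_j^2}{1+f_j^2}\|G_qe_j\|_2^2 .$$
Write $R^2=L^2-|q|_\ell^2$, and introduce the seminorms
$$\mathsf N_1(\theta)=\|\varphi_\theta\|_\infty+[\varphi_\theta]_\alpha,\qquad \mathsf N_2(\theta)=|q\varphi_\theta|_\ell.$$

**Lemma 6.** Let $0<c_0<\mathcal C^*$. There are a fixed interior $q$ and $T$-dependent choices of $n,e_j,f_j$ such that:

(i) $\max_jf_j=O(1)$, $\ \eta^2v(n)=O(\rho_T)$, and $\Sigma\ge c_0\rho_T$ for large $T$;

(ii) there are compact convex sets $\Omega\subset\mathbb R^n$ with $\gamma(\Omega)\to1$ whose closed $1$-neighbourhoods $\Omega^+$ satisfy
$$\sup_{\Omega^+}\mathsf N_1\to0,\qquad \limsup\,\sup_{\Omega^+}\mathsf N_2<R.$$

*Proof.* By Hahn–Banach, every seminorm $\mathsf N$ has Lipschitz constant at most $\sqrt{\pi/2}\,\gamma(\mathsf N)$. For (ii), it therefore suffices to show
$$\gamma(\mathsf N_1)\to0,\qquad\limsup\gamma(\mathsf N_2)<R,\qquad\operatorname{Lip}(\mathsf N_2)\to0. \tag{11}$$
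Indeed, choose $R'$ strictly between $\limsup\gamma(\mathsf N_2)$ and $R$, and take
$$\Omega=\{\mathsf N_1\le\gamma(\mathsf N_1)^{1/2},\ \ \mathsf N_2\le R',\ \ |\theta|\le nT\}.$$
Markov's inequality and the Gaussian Poincaré inequality give $\gamma(\Omega)\to1$.

*Case $d\le3$.* Choose $q$ with $\mathcal C(q)>c_0$. Take $e_j=e_j^q$ and $f_j=F$, where $n$ and $F$ are large and fixed. Then $\Sigma=\eta^2\frac{F^2}{1+F^2}\sum_{j\le n}\lambda_j(q)^{-2}$, which gives (i). Condition (11) holds because $\eta\to0$.

*A moment bound for $d\ge4$.* Let $g$ be a smooth metric with $\mathrm{vol}_g=\omega\,dx$. Let $u_j$ be the eigenfunctions of $\Lambda_g$, orthonormal in $L^2(\mathrm{vol}_g)$, with eigenvalues $0<\beta_j\le1/h$. We take $e_j=\omega^{1/2}u_j$, so $n\asymp h^{-d}$.

The heat kernel bound gives $\sum_{\beta_j\le\beta}u_j(x)^2\le C\beta^d$. Thus, for bounded $f_j$ and $t>0$, the Gaussian field $\sum_j(1+\beta_j^2)^{(t-1)/2}f_j\theta_ju_j$ has pointwise variance at most $Ch^{2-2t-d}$. The operator $D_q^{-1/2}\omega^{1/2}$ has order $-1$, so it maps the Bessel potential space $H^{t-1,k}$ boundedly into $H^{t,k}$ for $2\le k<\infty$ [Ta, Chapter 13]. Hence
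$$\int\|\varphi_\theta\|_{H^{t,k}}\,d\gamma(\theta)\le C_{t,k}\,\eta\,h^{1-t-d/2}. \tag{12}$$
By Sobolev embedding, this norm dominates $\mathsf N_1$ when $t>\alpha$ and $k$ is large.

*Case $d=4$.* Take $q=1/V$, $g=g_M$, $f_j=F$, and $h=T^{-1/(2s')}$ with $s'>s$. For $t=\ell$, the bound (12) is $O(h^{s'-s})$, which proves (11). Here $G_q=(-\Delta)^{-1}$, so (3) gives
$$\Sigma\sim\frac{F^2}{1+F^2}\,\frac V{8\pi^2\kappa s'}\,\frac{\log T}T.$$
Also $v(n)=O(\log T)$. Choose $F$ large and $s'$ close to $s$.

*Case $d\ge5$.* Choose $q$ with $\mathcal C(q)>c_0$, and set
$$g=q^{-1/s}g_M,\qquad h^{2s+r}=\frac{s\,I(q)}{R^2(s+r)(2s+r)\,T},\qquad f_j=f(h\beta_j).$$
Here $f\in C_c^\infty(0,1)$ is nonnegative, with $f(t)^2\le t^{-s}-1$. We have $\eta\asymp h^{\ell-1+d/2}$, so (12) is $O(h^{\ell-t})$. Taking $\alpha<t<\ell$ gives $\gamma(\mathsf N_1)\to0$.

The quantities $\operatorname{Lip}(\mathsf N_2)$ and $\gamma(\mathsf N_2^2)^{1/2}$ are the operator and Hilbert–Schmidt norms of
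$$\eta\,(-\Delta)^{\ell/2}\,q\,D_q^{-1/2}\,\omega^{1/2}f(h\Lambda_g)\,\omega^{-1/2}.$$
Apply Lemma 3 with $k=\ell-1$ and $\sigma^2=q|\xi|^{2\ell-2}=|\xi|_g^{2s}|\xi|^{-4}$. By (5), $\operatorname{Lip}(\mathsf N_2)=O(h^{d/2})$. By (6) and (7),
$$\lim\gamma(\mathsf N_2^2)=\frac{I(q)}{Th^{2s+r}}\int_0^1f^2\,t^{2s+r-1}dt<\frac{I(q)}{Th^{2s+r}}\cdot\frac s{(s+r)(2s+r)}=R^2 .$$
This proves (11).

The operator $G_q$ has symbol $|\xi|^{-2}$. Applying (6) to the function $f/\sqrt{1+f^2}$, and then (7), gives
$$\Sigma\sim\frac{I(q)}{Th^r}\int_0^1\frac{f^2}{1+f^2}\,t^{r-1}dt .$$
As $f^2$ increases to $t^{-s}-1$, the integral tends to $\frac s{r(s+r)}$. Moreover
$$\frac{I(q)}{Th^r}\cdot\frac s{r(s+r)}=\frac{2s+r}rR^2h^{2s}=\mathcal C(q)\rho_T .$$
So a suitable fixed $f$ gives $\Sigma\ge c_0\rho_T$. Finally, $\eta^2v(n)=O(h^{-r}/T)=O(\rho_T)$. ∎

For $\theta\in\Omega^+$, define
$$p_\theta=\frac{qe^{\varphi_\theta}}{\int qe^{\varphi_\theta}dx},\qquad\mu_\theta=p_\theta\,dx.$$
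All $o(1)$ terms below are deterministic and uniform over $\Omega^+$.

We check that $p_\theta\in\mathcal F$ for large $T$. By Lemma 6(ii), $\|p_\theta-q\|_\infty+[p_\theta-q]_\alpha\to0$, and $\varphi_\theta$ is bounded in $H^\ell$. We use the product inequality [Ta, Chapter 13]
$$\|uu'\|_{H^\ell}\le C(\|u\|_\infty\|u'\|_{H^\ell}+\|u'\|_\infty\|u\|_{H^\ell}).$$
Applied to the exponential series, it gives $\|e^{\varphi_\theta}-1-\varphi_\theta\|_{H^\ell}\to0$. Therefore
$$|p_\theta|_\ell^2=|q|_\ell^2+\mathsf N_2(\theta)^2+2\int q\varphi_\theta\,(-\Delta)^\ell q\,dx+o(1).$$
The integral tends to zero, so $|p_\theta|_\ell<L$ for large $T$. Since $q$ is interior, $p_\theta\in\mathcal F$.

### 5.2 Prior and posterior

Let $\chi(\theta)=(1-\operatorname{dist}(\theta,\Omega))_+$. Draw $\theta$ from the prior proportional to $\chi^2\gamma$. Given $\theta$, let $X$ be the stationary diffusion on $[0,T]$ with generator $\kappa(\Delta+\nabla\log p_\theta\cdot\nabla)$. From now on, $\mathbb E$ refers to the joint law of $(\theta,X)$.

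Let $\mathcal A_q=\kappa(\Delta+\nabla\log q\cdot\nabla)$. By Girsanov's theorem, the log-likelihood relative to the stationary $\mathcal A_q$-diffusion is
$$\log\frac{p_\theta}q(X_0)+\frac12\Big(\varphi_\theta(X_T)-\varphi_\theta(X_0)-\int_0^T\mathcal A_q\varphi_\theta(X_t)dt\Big)-\frac\kappa4\int_0^T|\nabla\varphi_\theta|^2(X_t)dt.$$
This is smooth and concave in $\theta$, and $\chi$ is log-concave. So the posterior is $\gamma$ times a log-concave function. Its Lebesgue density is Lipschitz and compactly supported.

Let $S=(S_1,\dots,S_n)$ be the gradient in $\theta$ of the logarithm of this density. We claim that, uniformly in $z\in\mathbb R^n$,
$$\mathbb E(z\cdot S)^2\le(1+o(1))\sum_j(1+f_j^2)z_j^2. \tag{13}$$

The vector $S$ is the sum of the likelihood score and the prior score. These are orthogonal, because the likelihood score is centred given $\theta$.

Given $\theta$, the likelihood score in direction $z$ is $\varphi_z(X_0)-\mu_\theta(\varphi_z)$ plus half the martingale part of $\varphi_z(X_T)$. Its variance is
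$$\operatorname{Var}_{\mu_\theta}(\varphi_z)+\frac{\kappa T}2\int|\nabla\varphi_z|^2p_\theta\le(1+o(1))\,\eta^{-2}\|D_q^{1/2}\varphi_z\|_2^2\le(1+o(1))\sum_jf_j^2z_j^2,$$
where the first term is absorbed by the Poincaré inequality.

Since $|\nabla\chi|\le\mathbf 1_{\Omega^c}$ almost everywhere, the prior score in direction $z$ has second moment at most
$$\frac1{\gamma(\Omega)}\int(2\partial_z\chi-\chi\,z\cdot\theta)^2d\gamma\le\frac{\big(1+2\gamma(\Omega^c)^{1/2}\big)^2}{\gamma(\Omega)}|z|^2 .$$
This proves (13).

### 5.3 The posterior spread

Define
$$\bar p=\mathbb E[p_\theta\mid X],\qquad Y=\mathbb E\big[\|p_\theta-\bar p\|_{-1,q}^2\mid X\big]^{1/2}.$$
We prove the following conditional form of the van Trees bound:
$$\mathbb EY\ge(1-o(1))\sqrt\Sigma. \tag{14}$$

Put
$$\Psi_\theta=D_q^{-1/2}(p_\theta-\bar p),\qquad \zeta_j=\frac{\eta f_j}{1+f_j^2}G_qe_j,\qquad U=\sum_jS_j\zeta_j.$$
Applying (13) to each coordinate of $U$ in an orthonormal basis gives $\mathbb E\|U\|_2^2\le(1+o(1))\Sigma$.

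Differentiating in $\theta_j$,
$$\partial_j\Psi_\theta=\eta f_jD_q^{-1/2}Q_{p_\theta}D_q^{-1/2}e_j.$$
Since $\|Q_{p_\theta}-Q_q\|_{\rm op}\to0$, the bound (4), Cauchy–Schwarz and Lemma 6(i) give
$$\sum_j\langle\partial_j\Psi_\theta,\zeta_j\rangle=\Sigma+o(\eta^2v(n))=(1+o(1))\Sigma .$$
Integrating by parts against the posterior density,
$$(1+o(1))\Sigma=-\mathbb E[\langle\Psi_\theta,U\rangle\mid X]\le Y\;\mathbb E[\|U\|_2^2\mid X]^{1/2}.$$
Divide by the last factor and apply Jensen's inequality to $x\mapsto x^{-1/2}$. This proves (14).

### 5.4 From the posterior spread to the Wasserstein loss

**Lemma 7.** Uniformly over all estimators $\hat\mu$ with values in the probability measures on $\mathbb R^m$,
$$\mathbb E[W_2^2(\hat\mu,\mu_\theta)\mid X]\ge(1-o(1))Y^2 .$$

*Proof.* Let $\phi=D_q^{-1}(p_\theta-\bar p)$. Schauder's estimate gives $\|\phi\|_{C^2}\le C\|p_\theta-\bar p\|_{C^{\alpha/2}}=o(1)$.

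Extend $\phi$ to $\mathbb R^m$ by composing with the nearest-point projection onto $M$ and multiplying by a fixed cutoff equal to $1$ near $M$. This extension is linear in $\phi$. Its gradient on $M$ is the intrinsic gradient, and its Hessian is bounded by some $\varepsilon_T\to0$.

For $x\in M$ and $y\in\mathbb R^m$, Taylor's formula gives
$$2(\phi(x)-\phi(y))\le2|\nabla\phi(x)||x-y|+\varepsilon_T|x-y|^2\le|\nabla\phi(x)|^2+(1+\varepsilon_T)|x-y|^2 .$$
Integrating against an optimal coupling,
$$(1+\varepsilon_T)W_2^2(\hat\mu,\mu_\theta)\ge2\int\phi\,(p_\theta-\bar p)\,dx-\int|\nabla\phi|^2p_\theta\,dx+2\Big(\int\phi\,\bar p\,dx-\int\phi\,d\hat\mu\Big).$$
We have $\mathbb E[\phi\mid X]=0$ everywhere on $\mathbb R^m$, and $\bar p$ and $\hat\mu$ depend only on $X$. So the last bracket has conditional mean zero.

Finally, $\int\phi\,(p_\theta-\bar p)=\int|\nabla\phi|^2q=\|p_\theta-\bar p\|_{-1,q}^2$. The first two terms are therefore together at least
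$$\big(2-\sup(p_\theta/q)\big)\|p_\theta-\bar p\|_{-1,q}^2,$$
and $\sup(p_\theta/q)\to1$. ∎

### 5.5 Conclusion

The minimax risk dominates the Bayes risk. By Lemma 7, (14) and Lemma 6(i),
$$\mathcal R_T\ge(1-o(1))\,\mathbb EY^2\ge(1-o(1))\,c_0\rho_T .$$
Letting $c_0\uparrow\mathcal C^*$ gives the lower bound on $\mathcal R_T$.

For $\mathcal R'_T$, we may assume that $\hat\mu$ has a finite second moment. By (2), for $\theta,\theta'\in\Omega^+$,
$$W_2(\mu_\theta,\mu_{\theta'})\le C\|p_\theta-p_{\theta'}\|_2\le C\|\varphi_\theta-\varphi_{\theta'}\|_2\le C\eta|\theta-\theta'|.$$
Hence $\theta\mapsto W_2(\hat\mu,\mu_\theta)$ is $C\eta$-Lipschitz.

A probability measure equal to $\gamma$ times a log-concave function satisfies the Poincaré inequality with constant $1$ [BL]. So the posterior variance of $W_2(\hat\mu,\mu_\theta)$ is at most $C\eta^2$. By Lemma 7,
$$\mathbb E[W_2(\hat\mu,\mu_\theta)\mid X]\ge(1-o(1))Y-C\eta .$$
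For $d\ge4$ we have $\eta=o(\rho_T^{1/2})$. Taking expectations and using (14) gives $\mathcal R'_T\ge(1-o(1))(c_0\rho_T)^{1/2}$. Let $c_0\uparrow\mathcal C^*$.

Together with Section 4, this proves Theorem 1. ∎
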